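\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\oB}{\overline{\mathbb B}}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\clS}{\mathcal S}
\newcommand{\clU}{\mathcal U}
\newcommand{\clR}{\mathcal R}
\newcommand{\clF}{\mathcal F}
\newcommand{\id}{{\sf id}}
\newcommand{\Step}[2]{\begin{itemize}\item[{\bf Step~#1.}]{\it #2}\end{itemize}}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Prime maps and the embedding problem]{Prime maps of the ball and the Runge embedding problem in Loewner Theory}
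\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every normalized univalent function in the unit disk is the initial element of a Loewner chain that exhausts the plane. In the unit ball of $\C^n$, $n\ge2$, such a chain can start only from a map with Runge image, and the Runge embedding problem asks whether this is the only obstruction. We show that it is not: in every dimension $n\ge2$ there is a bounded univalent map with Runge image from which no expanding Loewner chain starts. For self-maps, following the approach of Contreras, D\'{\i}az-Madrigal and Gumenyuk, we replace a chain by the ordered set of its image domains and recover the time from an additive functional. This shows that a univalent self-map of the ball can fail to embed into an evolution family only if it has a factor that is prime with respect to composition. We then prove that a generic self-map with Runge image is itself prime. As a consequence, some automorphisms of $\C^n$ send the closed ball into the open ball and yet belong to no evolution family.
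\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Embedding into Loewner chains}
The method introduced by Loewner~\cite{Lo} in 1923 studies a univalent function in the unit disk $\D$ by letting its image grow continuously until it fills the plane. The growth is governed by a differential equation, and questions about univalent functions become questions about a control system. Loewner worked with a dense class of slit mappings. That no univalent function escapes the method is a theorem of Pommerenke, see~\cite[Theorem~6.1]{Po}. There is a companion statement for self-maps: every univalent map $\varphi:\D\to\D$ with $\varphi(0)=0$ can be reached from the identity along a non-autonomous holomorphic semiflow. For this statement and its versions with boundary fixed points see~\cite{Gu}.

Loewner chains in the unit ball $\B$ of $\C^n$ were introduced by Pfaltzgraff~\cite{Pf} and have been studied extensively, see~\cite{GHK,GK}. A theory free of normalizations was developed in~\cite{BCD,ABHK}. The passage from vector fields to chains is by now well understood~\cite{ABW1}; see~\cite{GP} for recent results on other domains. Much less is known in the opposite direction, where a single map is given and one looks for a chain through it.

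\subsection{Loewner Theory in the unit ball}
A map is called {\it univalent} if it is holomorphic and injective. All spaces of holomorphic maps carry the topology of locally uniform convergence. We denote by $\clS$ the class of univalent maps $f:\B\to\C^n$ with $f(0)=0$ and $f'(0)=\id$, and by $\clU$ the semigroup of univalent maps $\varphi:\B\to\B$ with $\varphi(0)=0$.

\begin{definition}
A {\it Loewner chain} is a family $(f_t)_{t\ge0}$ of univalent maps $\B\to\C^n$ that depends continuously on~$t$ and satisfies $f_s(\B)\subset f_t(\B)$ for $s\le t$. Its {\it range} is $\bigcup_{t}f_t(\B)$. The chain is {\it normalized} if $e^{-t}f_t\in\clS$ for all~$t$.
\end{definition}

Absolute continuity in $t$ is often required as well. Omitting it only makes our negative results stronger.

\begin{definition}
An {\it evolution family of order} $d\in[1,+\infty]$ is a family $(\varphi_{s,t})_{0\le s\le t}$ of univalent self-maps of $\B$ with the following properties:
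\begin{itemize}
\item[EF1.] $\varphi_{s,s}=\id$;
\item[EF2.] $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$;
\item[EF3.] given $r<1$ and $T>0$, there is $k\in L^d([0,T])$ such that $|\varphi_{s,t}(z)-\varphi_{s,u}(z)|\le\int_u^tk(\xi)\,d\xi$ for $|z|\le r$ and $s\le u\le t\le T$.
\end{itemize}
A map $\varphi\in\clU$ is {\it embeddable} if it is an element of some evolution family. The other elements of the family need not fix the origin.
\end{definition}

A domain in $\C^n$ is {\it Runge} if the polynomials are dense in the space of its holomorphic functions. For $n=1$ the image of a univalent map of the disk is always Runge. For $n\ge2$ this is a restriction, and Arosio, Bracci and Wold identified its role. Assertion~(i) below rests on a theorem of Docquier and Grauert.

\begin{result}[\cite{ABW1,ABW2}]\label{T-ABW}
{\rm(i)} The elements of a normalized Loewner chain with range $\C^n$, and the elements of an evolution family, have Runge images.

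{\rm(ii)} Let $f\in\clS$. If $f(\B)$ is a bounded strongly pseudoconvex domain with $C^\infty$ boundary and polynomially convex closure, then $f$ is the initial element of a normalized Loewner chain with range~$\C^n$.
\end{result}

\begin{result}[{Anders\'en--Lempert~\cite[Theorem~2.1]{AL}}]\label{T-AL}
Let $n\ge2$. Every univalent map $\B\to\C^n$ with Runge image is a locally uniform limit of holomorphic automorphisms of~$\C^n$.
\end{result}

An automorphism $\Psi$ with $\Psi|_\B\in\clS$ starts the normalized chain $f_t(z)=\Psi(e^tz)$. So the initial elements of normalized chains with range $\C^n$ are dense among the maps in $\clS$ with Runge image. Without the Runge hypothesis Pommerenke's theorem is known to fail, even if arbitrary ranges are allowed.

\begin{result}[Forn\ae ss--Wold~\cite{FW}]\label{T-FW}
For $n=3$ there is $f\in\clS$ whose image is not Runge in any strictly larger domain. This map is not the initial element of a normalized Loewner chain.
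\end{result}

A domain that is Runge in $\C^n$ is Runge in every larger domain, so the obstruction in Theorem~\ref{T-FW} never applies to it.

\subsection{The problem and the main results}
These theorems lead to the following question.

\medskip
\noindent{\bf Problem.} {\it Let $n\ge2$. Is every $f\in\clS$ with Runge image the initial element of a normalized Loewner chain? Is every $\varphi\in\clU$ with Runge image embeddable?}
\medskip

The first part is the Runge case of the embedding problem discussed in~\cite{ABW2,Fi}. The second is its counterpart for self-maps. To our knowledge both have remained open. We answer both in the negative.

\begin{theorem}\label{T-chain}
For every $n\ge2$ there is a bounded map $f\in\clS$, whose image is Runge and has convex closure, such that every Loewner chain $(f_t)$ with $f_0=f$ satisfies $f_t(\B)=f(\B)$ for all $t\ge0$. In particular, no normalized Loewner chain, whatever its range, starts from~$f$.
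\end{theorem}

Thus the assumptions on the boundary in Theorem~\ref{T-ABW}\,(ii) cannot be replaced by the Runge property. For self-maps even the best boundary regularity does not help. Given a convex domain $Y\subset\C^n$ containing the origin, possibly $Y=\C^n$, put
$$
\clR(Y):=\{\varphi:\B\to Y\ \text{univalent}:\ \varphi(0)=0,\ \varphi(\B)\text{ is Runge}\}.
$$
This is a Baire space, see Lemma~\ref{L-Baire}.

\begin{theorem}\label{T-self}
Let $n\ge2$. The maps that are not embeddable form an open dense subset of $\clR(\B)$. This subset contains the restriction of an automorphism $\Psi$ of $\C^n$ with $\Psi(\oB)\subset\B$.
\end{theorem}

If the linear parts of an evolution family are prescribed, its elements obey coefficient bounds, which already exclude certain shears~\cite{GHK,Br}. Nothing is prescribed in Theorem~\ref{T-self}.

To characterize the embeddable self-maps we use an idea of Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG}. To decide whether a chain of a given type exists in the disk, they look only at the increasing family of image domains, which they call an inclusion chain. The time is restored afterwards from one monotone quantity whose increments dominate those of the maps. We carry this over to the ball as follows.

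By a {\it ball domain} we mean a set $\Omega=g(\B)$, where $g:\B\to\C^n$ is univalent and $g(0)=0$. The domain determines $g$ up to a unitary map, so we may write
$$
\ell(\Omega):=\ell(g):=-\log|\det g'(0)|.
$$

\begin{definition}
An {\it inclusion chain} for $\varphi\in\clU$ is a set of ball domains lying between $\varphi(\B)$ and $\B$, linearly ordered by inclusion, on which $\ell$ takes every value in $[0,\ell(\varphi)]$. A map $\pi\in\clU$ is {\it prime} if it is not unitary and in every factorization $\pi=\alpha\circ\beta$ with $\alpha,\beta\in\clU$ one of the factors is unitary.
\end{definition}

\begin{theorem}\label{T-char}
For $\varphi\in\clU$ the following are equivalent:
\begin{itemize}
\item[(a)] $\varphi$ is embeddable;
\item[(b)] there is an inclusion chain for $\varphi$;
\item[(c)] for every $N\in\N$, $\varphi$ is a composition of $N$ maps $\chi_k\in\clU$ with $\ell(\chi_k)=\ell(\varphi)/N$;
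\item[(d)] $\varphi$ belongs to an evolution family of order $\infty$ contained in~$\clU$.
\end{itemize}
The embeddable maps form a closed subset of $\clU$. If $\varphi$ is not embeddable, then $\varphi=\alpha\circ\pi\circ\beta$ with $\alpha,\beta\in\clU$ and $\pi$ prime.
\end{theorem}

So a counterexample has to come from two nested ball domains with no third one in between. Moreover, since the embeddable maps form a closed set, one such pair, however irregular, produces regular counterexamples. The pair is supplied by our Main Theorem.

\begin{theorem}\label{T-main}
Let $n\ge2$ and let $Y\subset\C^n$ be a convex domain containing the origin. For all $\varphi$ in a residual subset of $\clR(Y)$ the domain $\Omega:=\varphi(\B)$ has the following properties:
\begin{itemize}
\item[(i)] $\Omega$ is dense in $Y$;
\item[(ii)] if $\Omega'\supsetneq\Omega$ is a domain in $\C^n$ and $h:\Omega'\to\oD$ is holomorphic, then $h|_\Omega$ extends to a holomorphic function $Y\to\oD$;
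\item[(iii)] every ball domain that properly contains $\Omega$ contains $Y$.
\end{itemize}
\end{theorem}

For $Y=\C^n$ we get Runge domains, biholomorphic to the ball, such that no larger domain carries a non-constant bounded holomorphic function.

Theorem~\ref{T-char} is proved in Section~\ref{S-chains}. The use of $-\log\det$ as an intrinsic time appears in Goodman's work on Markov chains~\cite{Go}, and the last assertion of the theorem is an analogue of Khinchin's theorem that a probability law without indecomposable factors is infinitely divisible. In Section~\ref{S-disks} we make the image of a univalent map pass near finitely many given disks. This adapts the technique of exposing boundary points due to Forstneri\v c and Wold~\cite{FoW} and Diederich, Forn\ae ss and Wold~\cite{DFW}. In Section~\ref{S-test} we choose the disks so that they force bounded functions to extend. The way in which different branches are identified there goes back to Myrberg's example of a Riemann surface whose bounded functions do not separate points~\cite{My}. Section~\ref{S-main} contains the proofs of Theorems~\ref{T-main}, \ref{T-chain} and~\ref{T-self}.

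\section{Inclusion chains and evolution families in the ball}\label{S-chains}

We first record some standard facts.

\begin{remark}\label{R-Hurwitz}
A locally uniform limit of univalent maps from a domain in $\C^n$ to $\C^n$ is univalent, unless its Jacobian vanishes identically. Conversely, suppose that holomorphic maps $\Phi_k$ converge locally uniformly on an open set $V_0$ to a univalent map $\Phi$. If $V\Subset V_0$ is open and $N\subset\Phi(V)$ is compact, then for large $k$ the map $\Phi_k$ is univalent on $V$ and $N\subset\Phi_k(V)$. Moreover, $(\Phi_k|_V)^{-1}\to\Phi^{-1}$ uniformly on~$N$.
\end{remark}

\begin{remark}\label{R-compact}
By the Schwarz lemma, $|\varphi(z)|\le|z|$ and $\ell(\varphi)\ge0$ for $\varphi\in\clU$. The functional $\ell$ is continuous, and $\ell(\alpha\circ\beta)=\ell(\alpha)+\ell(\beta)$. By Montel's theorem and Remark~\ref{R-Hurwitz}, the sets $\{\varphi\in\clU:\ell(\varphi)\le L\}$ are compact.
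\end{remark}

The next estimate plays the role that the growth bound for functions with positive real part has in~\cite{CDG}. It is a variant of the known bounds for the Carath\'eodory class in the ball~\cite{GHK}.

\begin{lemma}\label{L-displ}
For every $r<1$ there is $C(r)$ with the following property. If $\psi\in\clU$ and the matrix $\psi'(0)$ is Hermitian and positive definite, then
$$
|\psi(z)-z|\le C(r)\,\ell(\psi),\qquad |z|\le r.
$$
\end{lemma}

\begin{proof}
Write $\ell:=\ell(\psi)$. The eigenvalues of $\psi'(0)$ lie in $(0,1]$. If $\lambda$ is the least of them, then $\|\id-\psi'(0)\|=1-\lambda\le-\log\lambda\le\ell$. Let $\id-\psi=\sum_{m\ge1}G_m$ be the expansion in homogeneous polynomials, and let $e$ be a unit vector. The function
$$
1-\frac{\langle\psi(\zeta e),e\rangle}{\zeta}=\sum_{m\ge1}\langle G_m(e),e\rangle\,\zeta^{m-1},\qquad\zeta\in\D,
$$
has non-negative real part, and its value at $0$ lies in $[0,\ell]$. By Carath\'eodory's coefficient estimate, $|\langle G_m(e),e\rangle|\le2\ell$ for all $m$ and all unit vectors~$e$.

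Let $v$ be a unit vector orthogonal to $e$ and put $e_\theta:=e\cos\theta+v\sin\theta$. Then $\langle G_m(e_\theta),e_\theta\rangle$ is a trigonometric polynomial of degree at most $m+1$, bounded by $2\ell$. Bernstein's inequality at $\theta=0$ gives
$$
\big|\langle G_m'(e)v,e\rangle+\langle G_m(e),v\rangle\big|\le2(m+1)\ell.
$$
Replacing $v$ by $iv$ we get the same bound for the difference of the two terms. Hence $|\langle G_m(e),v\rangle|\le2(m+1)\ell$, and so $|G_m(e)|\le2(m+2)\ell$. We may take $C(r):=\sum_{m\ge1}2(m+2)r^m$.
\end{proof}

By the polar decomposition, the lemma shows that $\varphi\in\clU$ is unitary if $\ell(\varphi)=0$. Consequently, $\ell$ is strictly decreasing on ball domains:
\begin{equation}\label{E-mono}
\Omega_1\subsetneq\Omega_2\quad\Longrightarrow\quad\ell(\Omega_1)>\ell(\Omega_2).
\end{equation}

\begin{lemma}\label{L-radius}
Let $g:\B\to\C^n$ and $\chi:\B\to\B$ be univalent, and suppose that $\varphi:=g\circ\chi$ fixes the origin. Then $g(\B)$ is a ball domain and
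$$
\ell\big(g(\B)\big)=\ell(\varphi)+\log\frac{|\det\chi'(0)|}{(1-|\chi(0)|^2)^{(n+1)/2}}.
$$
\end{lemma}

\begin{proof}
Let $M$ be an involutive automorphism of $\B$ exchanging $0$ and $a:=\chi(0)$. Then $|\det M'(a)|=(1-|a|^2)^{-(n+1)/2}$. Both factors in $\varphi=(g\circ M)\circ(M\circ\chi)$ fix the origin, and the chain rule gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-char}]
Put $L:=\ell(\varphi)$. It is clear that (d) implies~(a).

\Step1{(a) implies (b), and (b) implies (c).}

Let $\varphi=\varphi_{s,t}$. The domains $\Omega_u:=\varphi_{u,t}(\B)$, $s\le u\le t$, increase from $\varphi(\B)$ to $\B$. By EF3 and Lemma~\ref{L-radius} with $\chi:=\varphi_{s,u}$, the function $u\mapsto\ell(\Omega_u)$ is continuous. This proves~(b).

Now let an inclusion chain be given. For $0\le k\le N$ choose $g_k\in\clU$ mapping $\B$ onto a member of the chain with $\ell(g_k)=L(1-k/N)$. By~\eqref{E-mono} the images increase with $k$, and we may take $g_0=\varphi$ and $g_N=\id$. The maps $\chi_k:=g_k^{-1}\circ g_{k-1}$ satisfy~(c).

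\Step2{(c) implies (d).}

Fix $N$ and write $\varphi=\chi_N\circ\dots\circ\chi_1$ as in~(c). Put $V_0:=\id$. Using the polar decomposition, choose unitary maps $V_1,\dots,V_N$ one after another so that each $\psi_k:=V_k^{-1}\circ\chi_k\circ V_{k-1}$ has a positive definite Hermitian derivative at the origin. For $t\in[0,1]$ and $k:=\lfloor Nt\rfloor$ let
$$
g_t^N:=V_N\circ\psi_N\circ\dots\circ\psi_{k+1}.
$$
Then $g_0^N=\varphi$ and $g_1^N=V_N$. For $s\le t$ we have $g_s^N=g_t^N\circ\varphi^N_{s,t}$, where $\varphi_{s,t}^N$ is a composition of at most $N(t-s)+1$ of the maps $\psi_k$. These maps send the ball $\{|z|\le r\}$ into itself, so Lemma~\ref{L-displ} yields
\begin{equation}\label{E-lip}
|\varphi^N_{s,t}(z)-z|\le C(r)L\,(t-s+1/N),\qquad|z|\le r.
\end{equation}
By the Cauchy estimates, $|g_t^N(z)-g_s^N(z)|$ obeys the same bound with another constant depending only on~$r$. Remark~\ref{R-compact} and a diagonal argument give a subsequence along which $g_t^N\to g_t\in\clU$ for all rational $t\in[0,1]$, and therefore for all $t\in[0,1]$. Here $g_0=\varphi$ and $g_1$ is unitary. Any limit point $\varphi_{s,t}\in\clU$ of $\varphi^N_{s,t}$ along this subsequence satisfies $g_s=g_t\circ\varphi_{s,t}$. By~\eqref{E-lip}, $|\varphi_{s,t}(z)-z|\le C(r)L(t-s)$ for $|z|\le r$.

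Let $(g_t)_{1\le t\le2}$ be a smooth path of unitary maps from $g_1$ to $\id$, and let $g_t:=\id$ for $t\ge2$. The maps $\varphi_{s,t}:=g_t^{-1}\circ g_s\in\clU$, $0\le s\le t$, satisfy EF1 and EF2, and $|\varphi_{s,t}(z)-z|\le C'(t-s)$ for $|z|\le r$, with $C'$ independent of $s$ and~$t$. Since $\varphi_{s,t}(z)-\varphi_{s,u}(z)=\varphi_{u,t}(w)-w$ for $w:=\varphi_{s,u}(z)$, condition EF3 holds with a constant function~$k$. Finally, $\varphi_{0,2}=\varphi$.

\Step3{The embeddable maps form a closed subset of $\clU$.}

Suppose that $\varphi_j\to\varphi\in\clU$ and that each $\varphi_j$ satisfies~(c). For fixed $N$, Remark~\ref{R-compact} allows us to pass to the limit in all $N$ factors along a subsequence. So $\varphi$ satisfies~(c).

\Step4{A map that is not embeddable has a prime factor.}

By Zorn's lemma there is a maximal linearly ordered set $\mathcal C$ of ball domains lying between $\varphi(\B)$ and $\B$. It contains both $\varphi(\B)$ and $\B$. We claim that $\ell(\mathcal C)$ is closed. Let $g_k\in\clU$, $g_k(\B)\in\mathcal C$ and $\ell(g_k)\to x$. We may assume that $g_k\to g\in\clU$. Take any $f\in\clU$ with $f(\B)\in\mathcal C$. For infinitely many $k$ we have $g_k=f\circ\omega_k$, or for infinitely many $k$ we have $f=g_k\circ\omega_k$, where $\omega_k\in\clU$ and $\ell(\omega_k)\le L$. In the limit, $g(\B)\subset f(\B)$ or $f(\B)\subset g(\B)$, respectively. For $f=\varphi$ the second case occurs. By maximality $g(\B)\in\mathcal C$, and hence $x\in\ell(\mathcal C)$.

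If $\varphi$ is not embeddable, then $\mathcal C$ is not an inclusion chain, so $[0,L]\setminus\ell(\mathcal C)$ has a component $(x_2,x_1)$. Let $f_1(\B)\subsetneq f_2(\B)$, $f_j\in\clU$, be the members of $\mathcal C$ with $\ell(f_j)=x_j$, and put $\pi:=f_2^{-1}\circ f_1$. If $\pi=\pi_2\circ\pi_1$ with both factors in $\clU$ and neither of them unitary, then $f_2(\pi_2(\B))$ could be added to $\mathcal C$. Thus $\pi$ is prime, and $\varphi=f_2\circ\pi\circ(f_1^{-1}\circ\varphi)$.
\end{proof}

\section{Univalent maps passing near given disks}\label{S-disks}

From now on $n\ge2$, and $Y\subset\C^n$ is a convex domain containing the origin.

\subsection{Polynomial convexity}
We write $\widehat Z$ for the polynomial hull of a compact set~$Z$. A polynomially convex compact set has arbitrarily small polynomially convex compact neighbourhoods. By the Oka--Weil theorem, functions holomorphic near such a set are uniform limits of polynomials on it. See~\cite[\S2.7]{Ho} for these facts. We also need two deeper results.

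\begin{result}[Rossi~\cite{Ro}]\label{T-Rossi}
Let $Z\subset\C^n$ be compact and let $O$ be a relatively open subset of $\widehat Z$ disjoint from $Z$. Then $O$ is contained in the polynomial hull of $\overline O\setminus O$.
\end{result}

\begin{result}[Stolzenberg~\cite{St}]\label{T-St}
Let $Z\subset\C^n$ be the union of a polynomially convex compact set and finitely many smooth compact arcs. If $\check H^1(Z,\mathbb Z)=0$, then $Z$ is polynomially convex.
\end{result}

\begin{remark}\label{R-Runge}
For a univalent map $\varphi:\B\to\C^n$ the following are equivalent:
\begin{itemize}
\item[(1)] $\varphi(\B)$ is Runge;
\item[(2)] $\varphi(r\oB)$ is polynomially convex for every $r<1$;
\item[(3)] $\varphi^{-1}$ is a locally uniform limit of polynomial maps on $\varphi(\B)$.
\end{itemize}
Indeed, (1) implies (2) by~\cite[Theorem~2.7.3]{Ho}, (2) implies (3) by the Oka--Weil theorem, and (3) implies (1) because $\B$ is Runge.
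\end{remark}

\begin{lemma}\label{L-stable}
Let $Z$ be a polynomially convex compact set and let $\Phi$ be univalent on an open set $V\supset Z$.
\begin{itemize}
\item[(i)] If $\Phi(Z)\subset N\subset\Phi(V)$ for some polynomially convex compact set $N$, then $\Phi(Z)$ is polynomially convex.
\item[(ii)] If $\Phi(Z)$ is polynomially convex and holomorphic maps $\Phi_k$ converge to $\Phi$ uniformly near $Z$, then $\Phi_k(Z)$ is polynomially convex for large~$k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ belong to the hull of $\Phi(Z)$. Then $w\in N$. For any polynomial $P$ the function $P\circ\Phi^{-1}$ is a uniform limit of polynomials on $N$, so $|P(\Phi^{-1}(w))|\le\max_Z|P|$. Hence $\Phi^{-1}(w)\in Z$, which proves~(i).

For (ii), take a small open set $V_1$ with $Z\subset V_1\Subset V$ and a polynomially convex compact neighbourhood $N\subset\Phi(V_1)$ of $\Phi(Z)$. By Remark~\ref{R-Hurwitz}, assertion~(i) applies to $\Phi_k$ on $V_1$ for large~$k$.
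\end{proof}

\begin{definition}
A {\it flat disk} is a map $a:\oD\to\C^n$ of the form $a(\zeta)=p+\lambda(\zeta)v$, where $p,v\in\C^n$, $v\ne0$, and $\lambda$ is a univalent function in a neighbourhood of~$\oD$.
\end{definition}

\begin{lemma}\label{L-flat}
Let $K\subset Y$ be a polynomially convex compact set.
\begin{itemize}
\item[(i)] The intersection of $Y\setminus K$ with any complex line is connected. In particular, $Y\setminus K$ is connected.
\item[(ii)] If flat disks $a_1,\dots,a_m$ have images that are disjoint from each other and from $K$, then $K\cup a_1(\oD)\cup\dots\cup a_m(\oD)$ is polynomially convex.
\end{itemize}
\end{lemma}

\begin{proof}
A compact subset of a complex line $L$ is polynomially convex if and only if it does not separate $L$. So $K\cap L$ does not separate $L$, and therefore it does not separate the convex domain $Y\cap L$ containing it. This proves~(i).

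By induction it is enough to prove (ii) for one disk. Let $A$ be its image, $L$ the line containing $A$, and $Z:=K\cup A$. Given $x\notin K\cup L$, choose an affine function $Q$ vanishing on $L$ and a polynomial $P$ with $Q(x)=P(x)=1>\max_K|P|$. For large $k$ the polynomial $QP^k$ shows that $x\notin\widehat Z$. Hence $O:=\widehat Z\setminus Z$ lies in $L$, and $\overline O\setminus O\subset Z\cap L$. The set $Z\cap L$ is a union of two disjoint compact sets, neither of which separates $L$. So it is polynomially convex. By Theorem~\ref{T-Rossi}, $O\subset Z\cap L$, which means that $O$ is empty.
\end{proof}

We call a polynomial map $F:\C^n\to\C^n$ {\it regular} if $F(0)=0$, $F$ is univalent near $\oB$, and $F(\oB)$ is a polynomially convex subset of~$Y$. By the Oka--Weil theorem and Remark~\ref{R-Runge}, regular maps belong to $\clR(Y)$, and $z\mapsto F(rz)$, $0<r<1$, is regular along with~$F$.

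\begin{lemma}\label{L-Baire}
The set $\clR(Y)$ is a non-empty Baire space, and the regular maps are dense in it.
\end{lemma}

\begin{proof}
Small multiples of the identity belong to $\clR(Y)$. Let $\varphi_k\in\clR(Y)$ converge to a map $\varphi$ with $\det\varphi'(0)\ne0$. By Remark~\ref{R-Hurwitz}, $\varphi$ is univalent, $\varphi(\B)\subset Y$, and $\varphi_k^{-1}\to\varphi^{-1}$ uniformly on compact subsets of $\varphi(\B)$. By Remark~\ref{R-Runge}, $\varphi\in\clR(Y)$. Thus $\clR(Y)$ is open in its closure in the Fr\'echet space of holomorphic maps $\B\to\C^n$, and so it is a Baire space.

If $\varphi\in\clR(Y)$ and $r<1$, then the Taylor polynomials of $z\mapsto\varphi(rz)$ of high degree are regular, by Remarks~\ref{R-Hurwitz} and~\ref{R-Runge} and Lemma~\ref{L-stable}\,(ii). This proves the density.
\end{proof}

\subsection{Attaching disks to the image}
The following proposition is our means of modifying a map without leaving $\clR(Y)$.

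\begin{proposition}\label{P-glue}
Let $F$ be a regular map, and let $a_1,\dots,a_m$ be flat disks with pairwise disjoint images in $Y\setminus F(\oB)$. Then for every $\eta>0$ and every neighbourhood $\mathcal O$ of $F$ in $\clR(Y)$ there are $\psi\in\mathcal O$ and continuous maps $\beta_j:\oD\to\B$, holomorphic in $\D$, such that
\begin{equation}\label{E-near}
\max_{\oD}|\psi\circ\beta_j-a_j|<\eta,\qquad j=1,\dots,m.
\end{equation}
\end{proposition}

\begin{proof}
Write $z=(z_1,z')\in\C\times\C^{n-1}$. Let $D_j:=3j+\oD$ for $0\le j\le m$, and put
$$
T:=[0,3m]\cup\bigcup_{j=0}^mD_j,\qquad X_0:=\oB\cup\bigcup_{j=1}^m\big(D_j\times\{0\}\big),\qquad X:=\oB\cup\big(T\times\{0\}\big).
$$
The set $X$ is contractible, and it is obtained from $X_0$ by adding $m$ segments. By Lemma~\ref{L-flat}\,(ii), both $X_0$ and $K_0:=F(\oB)\cup\bigcup_ja_j(\oD)$ are polynomially convex.

\Step1{For every $\varepsilon>0$ there is a polynomial map $\Phi$, univalent near $X$ and fixing the origin, such that $\Phi(X)$ is a polynomially convex subset of $Y$, $|\Phi-F|<\varepsilon$ on $\oB$, and $|\Phi(3j+\zeta,0)-a_j(\zeta)|<\varepsilon$ for $\zeta\in\oD$, $1\le j\le m$.}

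Expand $F(z)=c_0(z_1)+E_0(z_1)z'+R(z)$, where $E_0$ is an $n\times(n-1)$ matrix and the polynomial map $R$ contains only terms of degree at least two in~$z'$. Define $c:=c_0$ and $E:=E_0$ near $D_0$. Near $D_j$, $j\ge1$, define $c(\zeta):=a_j(\zeta-3j)$, and let $E$ be a constant matrix whose columns complete the direction of $a_j$ to a basis of~$\C^n$.

The open set $Y\setminus K_0$ is connected. This follows from Lemma~\ref{L-flat}\,(i), since the disks have real codimension at least two. As $2n\ge4$, by general position we can continue $c$ smoothly to the $m$ open segments forming $T\setminus\bigcup_jD_j$, keeping the given values near their ends, so that $c'\ne0$ and the segments are mapped injectively onto disjoint arcs in $Y\setminus K_0$. The matrices completing a given non-zero vector to a basis of $\C^n$ form a connected set. So $E$ also extends continuously to these segments, keeping its values near their ends, with $\det(c',E)\ne0$ on~$T$. The formula
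$$
\Phi_*(z):=c(z_1)+E(z_1)z'+R(z)
$$
defines a continuous injective map of $X$ into $Y$. Near $X_0$ it defines a holomorphic map with non-vanishing Jacobian. Hence $\Phi_*$ is univalent near $X_0$. Also, $\Phi_*=F$ near $\oB$ and $\Phi_*(X_0)=K_0$.

Let $T'$ be obtained from $T$ by slightly enlarging the disks $D_j$. The functions $c'$ and $E$ are continuous on $T'$ and holomorphic in its interior, and $\C\setminus T'$ is connected. By Mergelyan's theorem they are uniform limits of polynomials on $T'$. Integrating the approximants of $c'$ from the origin, we obtain polynomial maps $c_k$ and $E_k$, $k\ge1$, with $c_k(0)=0$ and $c_k\to c$, $c_k'\to c'$, $E_k\to E$ uniformly on $T'$. Put
$$
\Phi_k(z):=c_k(z_1)+E_k(z_1)z'+R(z).
$$
Then $\Phi_k(0)=0$, and $\Phi_k\to\Phi_*$ uniformly on $X$ and on a neighbourhood of $X_0$. For large $k$ the Jacobian of $\Phi_k$ has no zeros on $X$, and $\Phi_k(X)\subset Y$.

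We claim that $\Phi_k$ is injective on $X$ for large $k$. Otherwise, along a subsequence, $\Phi_k(x_k)=\Phi_k(y_k)$ for distinct $x_k,y_k\in X$. Since $\Phi_*$ is injective, we may assume that $x_k$ and $y_k$ tend to the same point $x$. By Remark~\ref{R-Hurwitz}, $x\notin X_0$. So $x_k$ and $y_k$ eventually lie on one of the segments. The corresponding difference quotients of $c_k$ vanish, yet they tend to a value of $c'$, which is impossible.

Thus $\Phi_k$ is univalent near $X$ for large $k$. By Lemma~\ref{L-stable}\,(ii), $\Phi_k(X_0)$ is polynomially convex. The set $\Phi_k(X)$ is contractible, so it is polynomially convex by Theorem~\ref{T-St}. We take $\Phi:=\Phi_k$ with $k$ large.

\medskip
For small $\delta>0$ consider the Jordan domain
$$
G_\delta:=\D\cup\{x+iy:0<x<3m,\ |y|<\delta\}\cup\bigcup_{j=1}^m\big(3j+(1+\delta)\D\big).
$$
Let $\kappa_\delta$ map $\D$ conformally onto $G_\delta$ with $\kappa_\delta(0)=0$ and $\kappa_\delta'(0)>0$. Define a univalent map of $\B$ by $\Theta_\delta(z):=(\kappa_\delta(z_1),z')$.

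\Step2{As $\delta\to0$, we have $\Theta_\delta\to\id$ locally uniformly in $\B$, and $\Theta_\delta(\B)$ is eventually contained in any given neighbourhood of~$X$.}

The first assertion follows from the Carath\'eodory kernel theorem. For the second, let $J_\delta$ be the closed arc of the unit circle around the point $1$ cut out by the strip $|y|\le\delta$. The rest of the circle lies in $\partial G_\delta$. By reflection, $\kappa_\delta^{-1}|_\D$ extends to a univalent function $\lambda_\delta$ on $\C\setminus J_\delta$, with $|\lambda_\delta|\ge1$ outside $\D$. Since $\lambda_\delta\to\id$ in $\D$, the Koebe distortion theorem and Vitali's theorem show that $\lambda_\delta\to\id$ locally uniformly in $\C\setminus\{1\}$.

Fix $\sigma\in(0,1)$. By Remark~\ref{R-Hurwitz}, $\lambda_\delta^{-1}\to\id$ uniformly on $\{\zeta\in\oD:|\zeta-1|\ge\sigma\}$. At the points of this set lying in $\D$ we have $\lambda_\delta^{-1}=\kappa_\delta$. Hence $\Theta_\delta(z)-z\to0$ uniformly for $z\in\B$ with $|z_1-1|\ge\sigma$. If $z\in\B$ and $|z_1-1|<\sigma$, then $|z'|^2<2\sigma$ and $\kappa_\delta(z_1)$ lies within distance $\delta$ of $T$. So $\Theta_\delta(z)$ lies within distance $\delta+\sqrt{2\sigma}$ of $X$. Since $\sigma$ is arbitrary, Step~2 follows.

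\Step3{For small $\varepsilon$, and then small $\delta$, the map $\psi:=\Phi\circ\Theta_\delta$ has the required properties.}

Choose an open set $V\supset X$ on which $\Phi$ is univalent and such that $\Phi(V)\subset Y$. Choose a polynomially convex compact neighbourhood $N\subset\Phi(V)$ of $\Phi(X)$. By Step~2, $\Theta_\delta(\B)\subset V\cap\Phi^{-1}(N)$ for small $\delta$. Then $\psi:\B\to Y$ is univalent and $\psi(0)=0$.

By Runge's theorem, $\kappa_\delta^{-1}$ is a locally uniform limit of polynomials in $G_\delta$. Remark~\ref{R-Runge} shows that $\Theta_\delta(r\oB)$ is polynomially convex for all $r<1$. By Lemma~\ref{L-stable}\,(i) so is $\psi(r\oB)$, and hence $\psi\in\clR(Y)$. Steps~1 and~2 give $\psi\in\mathcal O$. Finally, $D_j\subset G_\delta$ for $j\ge1$, so we may put $\beta_j(\zeta):=(\kappa_\delta^{-1}(3j+\zeta),0)$. Then $\psi(\beta_j(\zeta))=\Phi(3j+\zeta,0)$, and~\eqref{E-near} holds provided $\varepsilon<\eta$.
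\end{proof}

\section{Extension of bounded functions along disks}\label{S-test}

In this section $K\subset Y$ is a polynomially convex compact set, $W:=Y\setminus K$, and $U\Subset W$ is an open Euclidean ball with centre~$p$. A {\it test disk} is a flat disk whose image lies in $W\setminus\{p\}$ and in a complex line through~$p$. Test disks in different lines are disjoint, even for $n=2$, and this is why the point $p$ is excluded.

\begin{lemma}\label{L-ext}
Let $h:U\to\oD$ be holomorphic. Suppose that for every test disk $a$ there is a holomorphic function $u:\D\to\oD$ such that
\begin{equation}\label{E-test}
u=h\circ a\quad\text{on all of }\ \D\cap a^{-1}(U).
\end{equation}
Then $h$ extends to a holomorphic function $Y\to\oD$.
\end{lemma}

\begin{proof}
We extend $h$ first along each line through $p$ and then to $W$ and~$Y$.

\Step1{For every $v\ne0$ the germ at the origin of $h_v(\zeta):=h(p+\zeta v)$ extends to a holomorphic function from $G:=\{\zeta:p+\zeta v\in W\}$ to~$\oD$.}

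By Lemma~\ref{L-flat}\,(i), $G$ is a domain. Let $A\subset G\setminus\{0\}$ be a simply connected domain and $\lambda:\D\to A$ a conformal map. Apply the hypothesis to the test disks $\zeta\mapsto p+\lambda(r\zeta)v$ and let $r\to1$. By Montel's theorem we obtain a holomorphic function $u_A:A\to\oD$ that equals $h_v$ at every point $\zeta\in A$ with $p+\zeta v\in U$.

The domain $G$ is an increasing union of bounded finitely connected domains $G'$ containing the origin. By the identity theorem it suffices to extend the germ to each $G'$. There is a homeomorphism $\tau$ of $\C\setminus\{q_1,\dots,q_s\}$ onto $G'$ with $\tau(0)=0$, where $s\ge0$ and the $q_j$ are distinct points of $\partial\D\setminus\{1\}$. For small $\theta>0$ consider the domains
\begin{gather*}
S:=\C\setminus\Big([0,+\infty)\cup\bigcup_{j=1}^s[0,q_j]\Big),\qquad S_0:=\{w\ne0:|\arg w|<\theta\},\\
S_j:=\{w:0<|w|<1,\ |\arg(w/q_j)|<\theta\},\quad1\le j\le s.
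\end{gather*}
They are simply connected, their union is $\C\setminus\{0,q_1,\dots,q_s\}$, and $S_0,\dots,S_s$ are pairwise disjoint. Each set $S\cap S_j$ has two components, and both have the origin in their closure. The functions $u_{\tau(S)}$ and $u_{\tau(S_j)}$ coincide with $h_v$ at all points of their domains close to the origin. Hence they coincide with each other on both components of $\tau(S\cap S_j)$. Together with $h_v$, these functions define the required extension to~$G'$.

\Step2{The extensions from Step~1 form a holomorphic function on $W$.}

They define a function $H:W\to\oD$ that equals $h$ on $U$ and is holomorphic on each line through $p$. Let $p+v_0\in W$, $v_0\ne0$. Choose a domain $G_0\Subset\{\zeta:p+\zeta v_0\in W\}$ containing $0$ and $1$. For $v$ in a small polydisk $P$ around $v_0$ the function $u(\zeta,v):=H(p+\zeta v)$ is defined for all $\zeta\in G_0$. It is bounded and holomorphic in $\zeta$, and for $\zeta$ near the origin it is holomorphic in $(\zeta,v)$. By Vitali's theorem, $u$ is continuous on $G_0\times P$.

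Integrate $u$ with respect to one coordinate of $v$ over the boundary of a triangle, keeping the other coordinates fixed. The integral is a holomorphic function of $\zeta\in G_0$ vanishing near the origin, so it vanishes at $\zeta=1$. By Morera's theorem the continuous function $v\mapsto u(1,v)=H(p+v)$ is holomorphic in each variable, and hence holomorphic in~$P$.

\medskip
Since $K$ is compact in $Y$, $W$ is connected and $n\ge2$, the Hartogs extension theorem continues $H$ to $Y$. By the maximum principle, $|H|\le1$ on $K$ as well.
\end{proof}

By compactness, finitely many test disks suffice, and they need to be known only approximately.

\begin{proposition}\label{P-test}
Let $\clF$ be a compact set of holomorphic functions $U\to\oD$, none of which extends to a holomorphic function $Y\to\oD$. Then there are $\eta>0$ and test disks $a_1,\dots,a_m$ with pairwise disjoint images that have the following property. If $b_j:\D\to\C^n$ are holomorphic and $|b_j-a_j|<\eta$ on $\D$ for $j=1,\dots,m$, then no $h\in\clF$ extends to a holomorphic function with values in $\oD$ on an open set containing $U\cup b_1(\D)\cup\dots\cup b_m(\D)$.
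\end{proposition}

\begin{proof}
The test disks form a separable metric space under the uniform distance on $\oD$. Take a dense sequence in which every term is repeated infinitely often. A test disk $p+\lambda v$ remains a test disk after a small change of $v$. Since $n\ge2$, we can move the $j$th term by less than $1/j$ so as to obtain a dense sequence $(a_j)$ of test disks lying in pairwise different lines. Their images are pairwise disjoint.

Suppose that for every $m$ the assertion fails for $a_1,\dots,a_m$ and $\eta:=1/m$. Then there are holomorphic maps $b_{j,m}$, $j\le m$, with $|b_{j,m}-a_j|<1/m$, and holomorphic functions $h_m$ with values in $\oD$, defined on open sets containing $U$ and all $b_{j,m}(\D)$, such that $h_m|_U\in\clF$. Passing to a diagonal subsequence, we may assume that $h_m|_U\to h\in\clF$ and that, for each $j$, the functions $h_m\circ b_{j,m}$ converge in $\D$ to some $u_j$. If $a_j(\zeta)\in U$, then $u_j(\zeta)=h(a_j(\zeta))$. So~\eqref{E-test} can be satisfied for every $a_j$. By density and Montel's theorem it can be satisfied for every test disk. By Lemma~\ref{L-ext}, $h$ extends to a holomorphic function $Y\to\oD$, contrary to $h\in\clF$.
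\end{proof}

\section{Prime maps and the embedding problem}\label{S-main}

\subsection{Proof of the Main Theorem}
We now prove Theorem~\ref{T-main}. Let $\mathcal Q$ be the countable family of open Euclidean balls that meet $Y$ and have rational centre and radius.

\Step1{Property (i) holds on a residual set.}

For $Q\in\mathcal Q$ with $Q\subset Y$, the set of $\varphi\in\clR(Y)$ whose image meets $Q$ is open. If $F$ is regular and $F(\B)$ misses $Q$, then so does $F(\oB)$, and we can apply Proposition~\ref{P-glue} to one flat disk in $Q$. By Lemma~\ref{L-Baire} the set is therefore dense. Property~(i) holds on the intersection of these sets.

\medskip
Now fix any $Q\in\mathcal Q$. The holomorphic functions $Q\to\oD$ form a compact metrizable space. Let $\mathcal E_Q$ consist of those that coincide on $Q\cap Y$ with a holomorphic function $Y\to\oD$. By Montel's theorem $\mathcal E_Q$ is closed. So its complement is a union of compact sets $\clF_{Q,k}$, $k\in\N$. Denote by $\mathcal Z_{Q,k}$ the set of all $\varphi\in\clR(Y)$ such that $\overline Q\not\subset\varphi(\B)$ and some function from $\clF_{Q,k}$ extends to a holomorphic function $Q\cup\varphi(\B)\to\oD$.

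\Step2{Each set $\mathcal Z_{Q,k}$ is nowhere dense in $\clR(Y)$.}

Let $\mathcal O\subset\clR(Y)$ be open and non-empty, and take a regular map $F\in\mathcal O$. If $\overline Q\subset F(\B)$, then by Remark~\ref{R-Hurwitz} a neighbourhood of $F$ misses $\mathcal Z_{Q,k}$, and we are done. Otherwise we replace $F$ by $z\mapsto F(rz)$ with $r<1$ close to $1$, so that $\overline Q\not\subset K:=F(\oB)$.

The open set $(Q\cap Y)\setminus K$ is not empty. Indeed, otherwise $Q\cap Y=Q\cap K$ would be non-empty, open and closed in $Q$, which would give $\overline Q\subset K$. Choose a Euclidean ball $U\Subset(Q\cap Y)\setminus K$. The restrictions to $U$ of the functions from $\clF_{Q,k}$ form a compact set $\clF$. Since $Q\cap Y$ is connected, none of them extends to a holomorphic function $Y\to\oD$.

Let $\eta$ and $a_1,\dots,a_m$ be given by Proposition~\ref{P-test}. Let $\psi\in\mathcal O$ and $\beta_1,\dots,\beta_m$ be given by Proposition~\ref{P-glue}. The sets $\beta_j(\oD)$ are compact in $\B$, so~\eqref{E-near} remains true when $\psi$ is replaced by any $\varphi$ from a neighbourhood of $\psi$. For such $\varphi$ the maps $b_j:=\varphi\circ\beta_j$ take values in $\varphi(\B)$, and Proposition~\ref{P-test} shows that $\varphi\notin\mathcal Z_{Q,k}$.

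\Step3{If $\varphi$ belongs to none of the sets $\mathcal Z_{Q,k}$, then (ii) holds.}

Let $\Omega'$ and $h$ be as in~(ii). Being connected, $\Omega'$ contains a point $x\in\partial\Omega$. Choose $Q\in\mathcal Q$ with $x\in Q\subset\Omega'$. Then $\overline Q\not\subset\Omega$, and $h$ is holomorphic on $Q\cup\Omega$. So $h|_Q$ lies in none of the sets $\clF_{Q,k}$, that is, $h|_Q\in\mathcal E_Q$. The corresponding function $Y\to\oD$ coincides with $h$ on the non-empty open set $Q\cap\Omega$, and hence on~$\Omega$.

\Step4{Property (ii) implies (iii).}

Let $g:\B\to\C^n$ be univalent with $g(\B)\supsetneq\Omega$. By~(ii), applied to each component, $g^{-1}|_\Omega$ extends to a holomorphic map $H:Y\to\C^n$. Applying~(ii) to $\langle g^{-1},e\rangle$ for all unit vectors $e$, and using the uniqueness of the extension, we get $|H|\le1$. Since $|H|<1$ on $\Omega$, the maximum principle gives $H(Y)\subset\B$. The identity $g\circ H=\id$ holds on $\Omega$, and therefore on $Y$. Thus $Y\subset g(\B)$, and Theorem~\ref{T-main} is proved.\qed

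\subsection{Proof of Theorem~\ref{T-self}}
The unitary maps form a closed nowhere dense subset of $\clR(\B)$, because each of them, $V$, is the limit of $rV$ as $r\to1^-$. By Theorem~\ref{T-main} with $Y:=\B$, the non-unitary maps satisfying (i)--(iii) form a residual set $\mathcal P\subset\clR(\B)$. This set is dense by Lemma~\ref{L-Baire}.

Let $\varphi\in\mathcal P$ and $\varphi=\alpha\circ\beta$ with $\alpha,\beta\in\clU$. By~(iii), either $\alpha(\B)=\varphi(\B)$ or $\alpha(\B)=\B$. Accordingly, $\beta$ or $\alpha$ is an automorphism of $\B$ fixing the origin, that is, a unitary map. So every map in $\mathcal P$ is prime.

A prime map violates condition~(c) of Theorem~\ref{T-char} for $N=2$. Hence the maps that are not embeddable are dense in $\clR(\B)$, and by the same theorem they form an open set. This set contains a map $\varphi_r(z):=\varphi(rz)$ with $\varphi\in\mathcal P$ and $r<1$. By Theorem~\ref{T-AL}, there are automorphisms $\Psi_k$ of $\C^n$ converging to $\varphi_r$ uniformly on $\oB$. Subtracting constants, we may assume that $\Psi_k(0)=0$. For large $k$ we have $\Psi_k(\oB)\subset\B$ and $\Psi_k|_\B\in\clR(\B)$, and $\Psi_k|_\B$ is not embeddable.\qed

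\subsection{Proof of Theorem~\ref{T-chain}}
Take $\varphi\in\mathcal P$, and put $\Omega:=\varphi(\B)$, $A:=\varphi'(0)$ and $f:=A^{-1}\circ\varphi$. Then $f\in\clS$ and $f(\B)$ is Runge. By property~(i), the closure of $f(\B)$ is the ellipsoid $A^{-1}(\oB)$.

Let $(f_t)$ be a Loewner chain with $f_0=f$, and put $\Omega_t:=A(f_t(\B))$. By Remark~\ref{R-Hurwitz}, the maps $\chi_t:=f_t^{-1}\circ f_0$ depend continuously on $t$. Since $\varphi=(A\circ f_t)\circ\chi_t$, Lemma~\ref{L-radius} shows that $t\mapsto\ell(\Omega_t)$ is continuous. By property~(iii) and~\eqref{E-mono}, for each $t$ there are only two possibilities:
$$
\Omega_t=\Omega\ \text{ and }\ \ell(\Omega_t)=\ell(\varphi)>0,\qquad\text{or}\qquad\Omega_t\supset\B\ \text{ and }\ \ell(\Omega_t)\le0.
$$
The first holds for $t=0$, so by continuity it holds for all $t\ge0$. Thus $f_t(\B)=f(\B)$ for all~$t$. A normalized chain satisfies $\ell(f_t(\B))=-nt$, so $(f_t)$ cannot be normalized.\qed

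\begin{remark}
The maps in Theorem~\ref{T-chain} come from a category argument, which gives no control of their boundary values. We do not know whether such a map can be continuous on~$\oB$.
\end{remark}

\end{document}
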